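\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{On the Regularity of Store Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The store language of an automaton records the states and store contents met in its accepting computations. Ibarra and McQuillan showed that this language is regular for four one-way nondeterministic models: Turing machines with a reversal-bounded worktape, reversal-bounded queue automata, pushdown automata with a bounded number of flips, and stack automata. Their proofs use three different methods, each resting on an earlier regularity theorem. Here, all four results are obtained from one cut-and-paste argument and the Myhill--Nerode theorem. The same argument covers finite-crossing Turing machines. For the four models, it is also shown that a finite automaton for the store language can be computed.
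\end{abstract}

\begin{keyword}
Store Languages \sep Turing Machines \sep Stack Automata \sep Crossing Sequences \sep Regular Languages
\end{keyword}

\end{frontmatter}

\section{Introduction}

At each step of a computation, a machine $M$ has a state $q$ and some word $x$ in its store. The words $qx$ that arise in accepting computations form the \emph{store language} $S(M)$. Greibach proved that $S(M)$ is regular when $M$ is a pushdown automaton \cite{Greibach}. The main result of Ibarra and McQuillan \cite{IM} extends this to much stronger machines.

\begin{theorem}\label{main}
The store language of a one-way nondeterministic machine is regular if the machine is any of the following:
\begin{enumerate}
\item a Turing machine with one reversal-bounded worktape,
\item an $r$-flip pushdown automaton, for any $r\ge 0$,
\item a reversal-bounded queue automaton,
\item a stack automaton.
\end{enumerate}
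\end{theorem}

From this theorem, they derive closure under right quotient with regular languages for the corresponding deterministic families \cite{IM}. It has also been applied to reachability problems in verification \cite{IM2}.

The proof in \cite{IM} has three separate parts. For Turing machines, the tape contents at all reversals are written on parallel tracks, and a two-way finite automaton checks each track against the next. Queues are reduced to this case. For flip-pushdown automata, there is an induction on the flips, based on the regularity of the reachable and co-reachable configurations of a pushdown automaton. For stack automata, a regularity theorem of Ginsburg, Greibach and Harrison on two-way stack automata \cite{GGH} is applied to the machine and to its reverse. The stack case had been proved earlier by Bensch, Bj\"orklund and Kutrib \cite{BBK}. More recently, Friesen, Ibarra, Jir\'asek and McQuillan \cite{FIJM} extended item~1 to finite-crossing worktapes, using a two-way automaton that checks a linked-list encoding of the computation.

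In this paper, these arguments are replaced by a single one, which encodes no computations and assumes none of the regularity theorems above. Suppose that accepting computations pass through the tapes $uv$ and $u'v'$. If they behave alike at the cut, then they can be combined into an accepting computation through $uv'$. If there are finitely many behaviours, regularity follows. A pushdown or a stack can cross a cut arbitrarily often, but two observations keep the number of behaviours finite:
\begin{enumerate}
\item Only the period in which both sides of the cut are in use matters. Once one side is empty, one of the two given computations can take over.
\item Within that period, the crossings need not be counted. It is enough that they produce boundedly many different left sides.
\end{enumerate}

The tools behind this are classical. Joining computations along a crossing sequence is the method of Hennie \cite{Hennie}. Describing visits to an unchanging word by a finite table goes back to Shepherdson \cite{Shep}, and was used for stacks by Hopcroft and Ullman \cite{HUstack}. The contribution here is one condition, Definition~\ref{tame}, that holds for all four models and lets these ideas prove the theorem directly. The proof of Theorem~\ref{main} occupies Sections~\ref{sec:tm} and~\ref{sec:other}. Section~\ref{sec:eff} adds that the result is effective.

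\section{Notation}\label{sec:notation}

Basic automata theory is assumed \cite{HU}, including the effective closure of the regular languages under Boolean operations, concatenation, reversal, homomorphisms and finite transductions. The Myhill--Nerode theorem states that a language $L$ is regular if and only if it has finitely many left quotients $u^{-1}L=\{v\mid uv\in L\}$. Their number is then the number of states of the minimal DFA for $L$.

The machines are those of \cite{IM}. Each has a finite state set $Q$, a one-way read-only input, and one of the following stores, and accepts by final state.
\begin{itemize}
\item A \emph{worktape} is infinite in both directions and initially blank. A step rewrites the scanned cell and moves the head by at most one cell. The store contents are the shortest word covering the head and all non-blank cells, with the head position marked. The tape is \emph{$r$-reversal-bounded} if the head changes direction at most $r$ times.
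\item An \emph{$r$-flip pushdown} holds a word $Z_0w$, initially $Z_0$. A step reads the rightmost symbol and either replaces it by a word, preserving the bottom marker $Z_0$, or flips the store to $Z_0w^R$. At most $r$ flips are allowed.
\item A \emph{queue} holds a word, initially empty. A step reads the leftmost letter, or sees that there is none, and either deletes that letter or appends a word on the right. The queue is \emph{$r$-reversal-bounded} if there are at most $r$ switches between deleting and appending.
\item A \emph{stack} holds a word $Z_bwZ_t$ with a marked head position. Initially $w$ is empty and the head is on $Z_b$. The head can read the word in both directions. When it is on the symbol just before $Z_t$, that symbol can be replaced as in a pushdown, with bottom marker $Z_b$.
\end{itemize}

Two conventions are used. First, the input is omitted, since any sequence of transitions that is legal for the state and the store can be executed on the input that it spells. Thus a \emph{configuration} consists of a state and the store contents, and a computation is \emph{accepting} if it leads from the initial configuration to a final state. Second, a bound $r$ is enforced by counting in the finite control and blocking any step that would exceed it. This adds a component to the state, which a homomorphism removes from the store language.

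\section{Store Languages of One-Way Machines}

\subsection{Turing Machines}\label{sec:tm}

Let $M$ be a Turing machine. The head is regarded as a mark on the scanned cell. A word with exactly one marked letter then describes a worktape, by padding with blanks on both sides. For a state $q$, let $K_q(M)$ be the set of words describing a worktape that occurs with state $q$ in an accepting computation. The language $S(M)$ is the union of the sets $qK_q(M)$, restricted to tape words that neither begin nor end with an unmarked blank.

A boundary $b$ between two adjacent cells divides a configuration into a triple $(q,x,y)$, where $x$ is the \emph{left half} of the tape and $y$ is the \emph{right half}. Exactly one half holds the head. A half is \emph{empty} if it is entirely blank and does not hold the head. The configuration \emph{spans} $b$ if neither half is empty. A step is local in the following sense:
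\begin{quote}
$(*)$ A step depends only on the state and on the half holding the head. It leaves the other half unchanged, except that a step crossing $b$ marks the cell of that half next to $b$.
\end{quote}

\begin{definition}\label{tame}
A Turing machine is \emph{$k$-tame} if the following holds for every boundary $b$. In any segment of an accepting computation whose configurations all span $b$, the steps crossing $b$ produce at most $k$ different left halves. The machine is \emph{tame} if it is $k$-tame for some $k$.
\end{definition}

\begin{proposition}\label{key}
If $M$ is tame, then every $K_q(M)$ is regular, and hence so is $S(M)$.
\end{proposition}

\begin{proof}
Let $M$ be $k$-tame, and write $K=K_q(M)$. Each pair $(u,v)$ with $uv\in K$ will be given a signature from a finite set, in such a way that
\begin{equation}\label{exchange}
\text{if $(u,v)$ and $(u',v')$ have the same signature, then $uv'\in K$.}
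\end{equation}
This suffices. Indeed, by (\ref{exchange}), $u^{-1}K$ consists of exactly those $v'$ for which some pair $(u',v')$ shares its signature with some pair $(u,v)$. So $u^{-1}K$ is determined by the set of signatures of pairs that begin with $u$, and $K$ has finitely many left quotients.

\medskip\noindent\emph{Signatures.}
Fix an accepting computation that is in state $q$ with tape $uv$ at some time $m$, and let $b$ be the boundary between $u$ and $v$. Let $s\le m$ be the last time at which the configuration does not span $b$. It exists because the initial configuration spans no boundary. Let $e\ge m$ be the first time at which the configuration does not span $b$, or the end of the computation if there is no such time.

The \emph{checkpoints} are $s$, $m$, $e$, and all times in $(s,e]$ that are reached by a step crossing $b$. Every configuration strictly between $s$ and $e$ spans $b$. So the checkpoints other than $s,s+1,m,e$ have at most $k$ different left halves, and all the checkpoints together have at most $k+4$. Number these halves $x_1,x_2,\ldots$. A checkpoint with configuration $(p,x_i,y)$ is given the \emph{label} $(p,i,\sigma)$, where $\sigma$ is the side holding the head.

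A \emph{piece} is the part of the computation between two consecutive checkpoints, and its \emph{type} is the ordered pair of their labels. Only the last step of a piece can cross $b$, and the type shows whether it does. The \emph{signature} of $(u,v)$ consists of the labels at $s$, $m$ and $e$, together with the set of types of all pieces. There are finitely many signatures.

\medskip\noindent\emph{Exchange.}
Let $(u,v)$ and $(u',v')$ have the same signature. Call their computations $C$ and $C'$, and their numbered left halves $x_i$ and $x'_i$. For each checkpoint of $C'$, with configuration $(p,x'_i,y)$, form the \emph{hybrid} $(p,x_i,y)$. The label of this checkpoint also occurs in $C$, so $x_i$ exists and the hybrid has exactly one head. The hybrid at the checkpoint $m$ of $C'$ has state $q$ and tape $uv'$. It remains to place the hybrids on an accepting computation.

Each hybrid leads to the next. Let $P'$ be a piece of $C'$ from $(p,x'_i,y)$ to $(p',x'_j,z)$, and let $P$ be a piece of $C$ of the same type. Start from $(p,x_i,y)$ and use $(*)$.
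\begin{itemize}
\item If the head is on the left, execute $P$. This turns $x_i$ into $x_j$, and has the same effect on $y$ as $P'$ has.
\item If the head is on the right, execute $P'$. This turns $y$ into $z$, and has the same effect on $x_i$ as $P$ has.
\end{itemize}
In both cases the result is $(p',x_j,z)$, the next hybrid.

The first hybrid is reachable. At their checkpoints $s$, the computations $C$ and $C'$ have the head on the same side, and in both the other half is empty. If the empty half is on the right, the hybrid is the configuration of $C$. If it is on the left, the hybrid is the configuration of $C'$.

The last hybrid leads to acceptance. This is immediate if its state is final. Otherwise neither computation ends at its checkpoint $e$, so neither spans $b$ there. As in the previous paragraph, the hybrid is then a configuration of $C$ or of $C'$, and that computation continues to a final state. This proves (\ref{exchange}).
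\qed
\end{proof}

A machine is \emph{$k$-crossing} if its accepting computations cross each boundary at most $k$ times. Such a machine is $k$-tame, and an $r$-reversal-bounded machine is $(r+1)$-crossing. This gives item~1 of Theorem~\ref{main}, together with its extension in \cite{FIJM}.

\begin{corollary}\label{tm}
If $M$ is a Turing machine with a reversal-bounded or finite-crossing worktape, then $S(M)$ is regular.
\end{corollary}

\subsection{Other One-Way Models}\label{sec:other}

For the remaining models, the store of $M$ is written on the worktape of a Turing machine $T$, as is done for queues and reversal-bounded stacks in \cite{IM}. Each step of $M$ is carried out by a routine of $T$. Between routines, $T$ is in a \emph{resting} state, which records the state of $M$ and finitely much other information. A state of $T$ is final if it is resting and records a final state of $M$.

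The resting configurations in accepting computations of $T$ thus represent exactly the words of $S(M)$. By Proposition~\ref{key}, only two things have to be checked: that $T$ is tame, and that for each resting state $p$, the represented store contents are obtained from $K_p(T)$ by operations preserving regularity.

\begin{proposition}\label{ends}
If $M$ is an $r$-flip pushdown automaton or an $r$-reversal-bounded queue automaton, then $S(M)$ is regular.
\end{proposition}

\begin{proof}
The machine $T$ keeps the queue, or the pushdown without $Z_0$, as a word on an otherwise blank tape. Its head rests on one end letter, or on a blank if the word is empty, and its state records which end is current. It uses three actions:
\begin{itemize}
\item \emph{append}: step outward and write a letter (or write in place, if the word is empty);
\item \emph{delete}: erase the scanned letter and step inward;
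\item \emph{walk}: move across the word to the first blank and step back, making the other end current (the head stays put if the word is empty).
\end{itemize}
For a pushdown, the current end is the top, and a blank is read as $Z_0$. Replacing the top symbol uses deletion and appending, and a flip is a walk. For a queue, $T$ deletes on the left, appends on the right, and walks only when it needs the other end. It keeps the front letter in its state, which is possible because the head rests on that letter whenever it changes. In both cases there are at most $r+1$ walks.

A step outward from an end of the word enters an empty half, and a step inward from an erased or blank cell leaves an empty half behind. Neither step can belong to a segment whose configurations all span the boundary crossed. The only other crossings are those of a walk between two letters, and a walk makes at most one of these at each boundary. Hence $T$ is $(r+1)$-tame.

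The store contents are recovered from $K_p(T)$ by erasing blanks and removing the mark. For a pushdown, the word is then reversed if $p$ records that the top is on the left, and $Z_0$ is prefixed.
\qed
\end{proof}

\begin{proposition}\label{stack}
If $M$ is a stack automaton, then $S(M)$ is regular.
\end{proposition}

\begin{proof}
The machine $T$ begins by writing $Z_b$. It represents the stack $Z_bwZ_t$ by $Z_bw$, reads the next blank as $Z_t$, and follows the moves of the stack head. To replace the top symbol, it checks that the next cell is blank and then rewrites the right end of the word.

Thus $T$ alters a cell only when all cells to the right of the head are blank. If that cell is left of a boundary $b$, the configuration does not span $b$. So no cell left of $b$ is altered during a segment whose configurations all span $b$. The crossings of $b$ in the segment therefore produce at most two left halves, one with its last cell marked and one with no mark. Hence $T$ is $2$-tame.

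The store contents are recovered from $K_p(T)$ by erasing unmarked blanks, and then replacing the marked blank by a marked $Z_t$ if there is one, and appending $Z_t$ otherwise.
\qed
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Constructing the Finite Automaton}\label{sec:eff}

Effectiveness is not part of Theorem~\ref{main}, but it is used in applications. It can be deduced from Proposition~\ref{key} by searching for regular invariants, an idea due to Pachl \cite{Pachl}.

\begin{proposition}
Given a machine $M$ as in Theorem~\ref{main}, with its bound $r$ if it has one, a DFA for $S(M)$ can be computed.
\end{proposition}

\begin{proof}
Let $T$ be the simulating machine, or $M$ itself in item~1. It is $k$-tame for a known $k$. It remains so if all states are made final, because the arguments above apply to every computation from the initial configuration. It is enough to compute a DFA for each $K_p(T)$.

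If $T$ has $n$ states, there are $N=2n(k+4)$ labels and at most $N^3 2^{N^2}$ signatures. So $K_p(T)$ has a DFA with at most $B=2^{N^3 2^{N^2}}$ states. By the product construction, two DFAs of this size are equivalent if they agree on all words shorter than $B^2$. Hence a DFA can be found by exhaustive search, provided that membership in $K_p(T)$ is decidable.

Write configurations as in the store language, and let $R(c)$ be the set of those reachable from $c$. If $c$ is reachable from the initial configuration $c_0$, then $R(c)$ is regular. To see this, take the machine that sets up $c$ using new states and then runs as $T$, with all states final. Each of its computations consists of a bounded number of steps followed by a segment of a computation of $T$ from $c_0$. It is therefore tame, and Proposition~\ref{key} applies.

For such a $c$ and a regular set $X$, one can now decide whether $R(c)$ meets $X$. Search in parallel for a computation from $c$ into $X$, and for a regular set that contains $c$, avoids $X$, and is closed under steps of $T$. These conditions are decidable, since one step is a finite transduction. Exactly one search succeeds, because $R(c)$ is itself such a set when it avoids $X$.

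To decide whether a configuration $c$ occurs in an accepting computation, test whether $R(c_0)$ contains $c$, and if so, whether $R(c)$ contains a configuration with a final state.
\qed
\end{proof}

\section{Conclusions and Future Directions}

Reversal-bounded worktapes and queues, flip pushdowns, and stacks have regular store languages for a common reason: while both sides of a cut are in use, the crossings produce only boundedly many left sides. To treat another store in the same way, it is enough to lay it out on a tape with this property.

The algorithm of Section~\ref{sec:eff} is very inefficient, and it would be of interest to know the optimal size of finite automata for the store languages of tame machines. The separate results of \cite{IM,IM2,FIJM} on machines with additional reversal-bounded counters, whose store languages need not be regular, are not addressed here.

\end{document}
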